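\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}

\newcommand{\panel}[6]{%
\begin{tikzpicture}[scale=3.3,baseline=0pt,every node/.style={font=\footnotesize}]
\fill[gray!35] (0.3,0) rectangle (#1,#2);
\draw[dashed,step=#5] (0,0) grid (1,1);
\draw[thick] (0,0) rectangle (1,1);
\draw[thick] (0.3,0)--(0.3,1) (0,0.7)--(1,0.7);
\fill (#3,#4) circle (0.6pt) node[above right] {$V^{#6}$};
\node at (0.4,0.12) {$R_{#6}$};
\end{tikzpicture}}

\title{Invariant Aggregation and Copulas:\\ A Proof by Nested Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambers, Masatlioglu and Wang showed that a rule for turning ordered categorical marginals into a joint distribution respects the merging of adjacent categories exactly when it comes from a copula. We give a short, self-contained proof. One uniform random number selects a nested sequence of boxes, and the copula is the distribution function of the point to which they shrink. The argument covers every dimension and allows empty categories. It uses no weak compactness, no inclusion--exclusion and no extension theorem for measures.
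\end{abstract}

\section{Introduction}

An analyst often knows the distribution of each of several variables but not how they vary together. One survey may report income brackets, say, and another report levels of schooling. A \emph{model} is a rule that fills in the joint table from such marginals. If the first survey had combined two neighboring brackets, it seems reasonable that the rule should add the two corresponding rows and leave the others alone. \citet{CMW} call this requirement Invariant Aggregation (IA). Their main theorem says that it holds precisely when a single copula generates all of the model's tables.

The difficult direction must produce a probability distribution on $[0,1]^n$ out of a family of finite tables. We know of two arguments, both in \citet{CMW}. Each reads a candidate function $C$ off the two-category tables, shows that $C$ reproduces the other tables, and then has to show that $C$ is a distribution function. The formal proof checks that $C$ is monotone, bounds its distance from dyadic approximations, extracts a subsequence by weak compactness, and identifies the limit with $C$. The accompanying sketch, written for $n=2$, checks an inclusion--exclusion inequality. It leaves the existence of the distribution to the classical theorem that turns such inequalities into a measure.

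We build a random vector directly, so there is no candidate function to verify. Any list of marginals divides the unit cube into boxes, and the model gives each box a probability. Draw a box, subdivide it, draw one of the pieces, and continue. The limit point reproduces the table we started from, because it lies in the first box drawn. Its distribution is the same for every starting table, because the subdivisions always include the dyadic grids. Beyond finite sums, we need only a uniform random variable, which the definition of a copula already presupposes, and the continuity of probability along increasing events.

Section~\ref{sec:model} gives the definitions and restates them in terms of boxes. Section~\ref{sec:result} contains the proof. Section~\ref{sec:add} derives two consequences, one of which is the classical theorem just mentioned. Section~\ref{sec:conclusion} identifies the ideas we have borrowed and discusses related work.

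\section{Model}\label{sec:model}

The setting is that of \citet{CMW}. Write $[k]=\{1,\dots,k\}$, fix $n\ge1$, and let $N=[n]$. A \emph{profile} is a list $p=(p_1,\dots,p_n)$ in which $p_i$ is a probability distribution on a finite set $[z_i]$ of \emph{bins}. The numbers $z_i\ge1$ vary with the profile, and bins may have probability zero. A \emph{model} $f$ assigns to each profile a distribution $f(p)$ on $[z]=\prod_i[z_i]$ with marginals $p_1,\dots,p_n$.

Let $T_i^j(p)$ be the profile obtained by merging bins $j$ and $j+1$ of $p_i$ and renumbering the later bins. Let $e^i$ be the $i$th unit vector.

\medskip
\noindent\textbf{Invariant Aggregation (IA):} Whenever $p$ is a profile, $i\in N$, $j\in[z_i-1]$ and $s\in[z-e^i]$,
\begin{equation}\label{eq:IA}
f(T_i^j(p))(s)=f(p)(s)\id_{\{s_i\le j\}}+f(p)(s+e^i)\id_{\{s_i\ge j\}}.
\end{equation}

A \emph{copula} is the cumulative distribution function (cdf) $C:[0,1]^n\to[0,1]$ of a random vector whose coordinates are each uniform on $[0,1]$. Writing $F_\nu$ for the cdf of a distribution $\nu$, we call $f$ a \emph{copula model} if one copula $C$ satisfies, for every profile $p$,
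\begin{equation}\label{eq:cdf}
F_{f(p)}(s)=C\big(F_{p_1}(s_1),\dots,F_{p_n}(s_n)\big),\qquad s\in\R^n.
\end{equation}

Both definitions can be read in the unit cube. For $s\in[z]$, put
\[
B_p(s)=\prod_{i\in N}\big(F_{p_i}(s_i-1),\,F_{p_i}(s_i)\big].
\]
The nonempty sets of this form partition $(0,1]^n$, and we call them the \emph{boxes of $p$}. If $B_p(s)$ is empty, then $p_i(s_i)=0$ for some $i$, so $f(p)(s)=0$. Hence $f(p)$ amounts to a distribution $f_p$ over the boxes of $p$, given by $f_p(B_p(s))=f(p)(s)$.

If $C$ is a copula and $U$ has cdf $C$, then \eqref{eq:cdf} is equivalent to
\begin{equation}\label{eq:U}
f(p)(s)=\Prob\big(U\in B_p(s)\big),\qquad s\in[z].
\end{equation}
Indeed, the right side of \eqref{eq:U} is a distribution on $[z]$ whose cdf is the right side of \eqref{eq:cdf}.

Turning to IA, call $F_{p_i}(1)\le\dots\le F_{p_i}(z_i-1)$, listed with repetitions, the \emph{cuts} of $p_i$. Every finite nondecreasing list in $[0,1]$ is the list of cuts of exactly one marginal. The map $T_i^j$ deletes the $j$th cut of $p_i$, so
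\begin{equation}\label{eq:merge}
B_{T_i^j(p)}(s)=
\begin{cases}
B_p(s)&\text{if }s_i<j,\\
B_p(s)\cup B_p(s+e^i)&\text{if }s_i=j,\\
B_p(s+e^i)&\text{if }s_i>j.
\end{cases}
\end{equation}
These are the three cases of \eqref{eq:IA}. Thus IA says that probabilities add when boxes are joined. Say that $q$ \emph{refines} $p$ if $p$ can be obtained from $q$ by deleting cuts. Deleting them one at a time, we find that under IA
\begin{equation}\label{eq:add}
f_p(B)=\sum_{B'\subseteq B}f_q(B')\qquad\text{whenever $q$ refines $p$,}
\end{equation}
where $B$ is any box of $p$ and $B'$ runs over boxes of $q$.

\section{Main Result}\label{sec:result}

\begin{theorem}[\citealp{CMW}]\label{th:1}
The models that satisfy IA are exactly the copula models.
\end{theorem}

Figure~\ref{fig:nested} shows the idea for $p_1=(.3,.7)$ and $p_2=(.7,.3)$. We draw one of the four boxes of $p$. We then add the cuts at $1/2$ and draw a piece of that box, add the cuts at $1/4$ and $3/4$ and draw again, and so on. An observer who sees only the solid lines watches a draw from $f(p)$. By IA, an observer who sees only the dashed lines watches draws from the tables that $f$ assigns to uniform marginals, and these do not involve $p$. Yet the second observer sees enough to locate the limit point.

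\begin{figure}[ht]
\centering
\panel{1}{0.7}{1}{1}{1}{0}\hfill
\panel{0.5}{0.5}{0.5}{0.5}{0.5}{1}\hfill
\panel{0.5}{0.25}{0.5}{0.25}{0.25}{2}
\caption{\footnotesize Solid lines are the cuts of $p$, and dashed lines are dyadic cuts. The shaded box is $R_k$, and $V^k$ is the upper corner of the dyadic square of side $2^{-k}$ that contains it.}
\label{fig:nested}
\end{figure}

\begin{proof}
Let $f$ satisfy IA, and fix a profile $p$. For $k\ge0$, let $u^k$ be the profile whose marginals are all uniform on $[2^k]$. Its boxes are the dyadic cubes of side $2^{-k}$. Form $q^k$ by pooling the cuts of $p$ and $u^k$ in each dimension, keeping repetitions. Then $q^0=p$, $q^{k+1}$ refines $q^k$, and $q^k$ refines $u^k$.

\emph{Draw nested boxes.} Split $[0,1)$ into half-open intervals, one of length $f_p(B)$ for each box $B$ of $p$. Inductively, split the interval assigned to a box of $q^k$ into intervals, one of length $f_{q^{k+1}}(B')$ for each box $B'$ of $q^{k+1}$ inside that box. By \eqref{eq:add}, the lengths fit exactly. Pick $\omega$ uniformly from $[0,1)$, and let $R_k$ be the box of $q^k$ whose interval contains $\omega$. Then $R_0\supseteq R_1\supseteq\cdots$, and $R_k$ has distribution $f_{q^k}$.

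\emph{The distribution of their limit does not depend on $p$.} Let $V^k$ be the upper corner of the box of $u^k$ that contains $R_k$. By \eqref{eq:add}, $2^kV^k$ has distribution $f(u^k)$. These dyadic cubes are nested, so $V^k$ decreases to a random vector $U$ in $[0,1]^n$. Since $2^kV_i^k$ is uniform on $[2^k]$, we have $\Prob(U_i<t)=\lim_k\Prob(V_i^k<t)=t$ for $t\in[0,1]$. The cdf $C$ of $U$ is therefore a copula. With $<$ meaning strict inequality in every coordinate,
\[
C(x)=\Prob(U<x)=\lim_{k\to\infty}\Prob(V^k<x)=\lim_{k\to\infty}f(u^k)\big(\{s:s<2^kx\}\big),
\]
so $C$ is the same for every $p$.

\emph{The limit reproduces $f(p)$.} In each coordinate, $V^k$ is within $2^{-k}$ of the points of $R_k\subseteq R_0$, so $U$ lies in the closure of $R_0$. Almost surely no $U_i$ equals $0$ or a cut of $p_i$, and then $U\in R_0$. Hence $\Prob(U\in B)=\Prob(R_0=B)=f_p(B)$ for each box $B$ of $p$. This gives \eqref{eq:U}, and so \eqref{eq:cdf}. As $p$ was arbitrary, $f$ is a copula model.

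Conversely, a copula model satisfies \eqref{eq:U} with one $U$ for all $p$. Taking the probability that $U$ lies in each side of \eqref{eq:merge} gives \eqref{eq:IA}.
\end{proof}

We add two remarks, neither of which is needed above.

\begin{itemize}
\item Starting from $p$ is what removes the approximation step. The dyadic cubes alone would produce the same copula, but we would then have to compare it with $f$ at cuts that are not dyadic. Here those cuts are present from the first draw.

\item A reader who prefers to quote weak compactness, as \citet{CMW} do, can use the pooling of cuts to dispense with grids altogether. The Borel probability measures on $[0,1]^n$ form a weakly compact set \citep[Theorem~15.11]{AB}, and those with uniform marginals form a closed subset $K$. Let $K_p$ consist of the $\mu\in K$ with $\mu(B)=f_p(B)$ for every box $B$ of $p$. This set is closed, because weak convergence gives convergence on sets whose boundary is null for the limit \citep[Theorem~29.1]{Billingsley}. It is nonempty, because we may spread each mass $f_p(B)$ uniformly over $B$. By \eqref{eq:add}, $K_q\subseteq K_p$ when $q$ refines $p$, so pooling cuts shows that any finitely many of these sets intersect. Some $\mu$ therefore lies in all of them, which is \eqref{eq:U}.
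\end{itemize}

\section{Other Applications}\label{sec:add}

\subsection{Bounded Numbers of Bins}

Our proof uses profiles with arbitrarily many bins, as does the formal proof of \citet{CMW}. They remark that three bins per variable suffice, and their sketch shows why when $n=2$. The general statement reduces to Theorem~\ref{th:1}.

\begin{proposition}
Let $\hat z_i\in\{3,4,\dots\}\cup\{\infty\}$ for $i\in N$. Theorem~\ref{th:1} remains true for models defined only on the profiles with $z_i\le\hat z_i$ for all $i$.
\end{proposition}

\begin{proof}
Copula models satisfy IA as before. Suppose $f$ satisfies IA. For a nonempty $B=\prod_i(a_i,b_i]\subseteq(0,1]^n$, let $r(B)$ be the profile whose cuts in dimension $i$ are those of the numbers $a_i,b_i$ that lie in $(0,1)$. It has at most three bins in each dimension. Put $m(B)=f_{r(B)}(B)$ and $m(\emptyset)=0$. Any profile $p$ in the domain having $B$ as a box refines $r(B)$, so $f_p(B)=m(B)$ by \eqref{eq:add}.

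Hold every side but the $i$th fixed, and write $m(a,b)$ for the value of $m$ when that side is $(a,b]$. For $0<a<b$, deleting the cut $a$ from $r(B)$ gives $m(a,b)=m(0,b)-m(0,a)$. The same identity is trivial when $a=0$ or $a=b$. Thus $m(a,c)=m(a,b)+m(b,c)$ whenever $a\le b\le c$.

Now set $\hat f(p)(s)=m(B_p(s))$ for all profiles. This extends $f$, and it satisfies \eqref{eq:IA} by \eqref{eq:merge} and additivity. Its marginals are correct: summing over all coordinates but the $i$th leaves the mass of a box with $i$th side $(a,b]$ and all other sides $(0,1]$, and this mass is $b-a$ because $f$ is a model. Apply Theorem~\ref{th:1} to $\hat f$.
\end{proof}

\subsection{The Analytic Description of Copulas}

For $C:[0,1]^n\to[0,1]$ and $a\le b$ in $[0,1]^n$, let
\[
\operatorname{vol}_C(a,b)=\sum_{S\subseteq N}(-1)^{|S|}\,C(a_S,b_{N\setminus S}),
\]
where $(a_S,b_{N\setminus S})$ agrees with $a$ on $S$ and with $b$ elsewhere. The sketch in \citet{CMW} rests on the following classical fact, which is usually proved through Carath\'eodory's extension theorem \citep[see][Section~12]{Billingsley}.

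\begin{proposition}\label{pr:analytic}
Suppose that $C(x)=0$ when some coordinate of $x$ is $0$, that $C(x)=x_i$ when all coordinates other than the $i$th are $1$, and that $\operatorname{vol}_C\ge0$. Then $C$ is a copula.
\end{proposition}

\begin{proof}
Let $f(p)(s)=\operatorname{vol}_C(a,b)$ with $a_i=F_{p_i}(s_i-1)$ and $b_i=F_{p_i}(s_i)$. These numbers are nonnegative and telescope to give \eqref{eq:cdf}, so $f$ is a model. Volumes add when a side is split, so $f$ satisfies IA. By Theorem~\ref{th:1}, some copula $C'$ also satisfies \eqref{eq:cdf}. Taking $p_i=(x_i,1-x_i)$ and $s=(1,\dots,1)$ gives $C(x)=C'(x)$.
\end{proof}

Theorem~\ref{th:1} thus contains this existence theorem, and any proof must either construct a measure or quote a result that does. Many texts, such as \citet{Nelsen}, take the hypotheses of Proposition~\ref{pr:analytic} as the definition of a copula. The inclusion--exclusion argument verifies that definition in finitely many steps, but it does not supply the distribution that the definition in \citet{CMW} asks for. The proof in Section~\ref{sec:result} supplies it, and so yields the theorem under either definition.

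\section{Conclusion and Related Literature}\label{sec:conclusion}

Read in the unit cube, IA states that the probability of a box is the sum of the probabilities of its pieces. This is just what is needed to draw a point by successive subdivision, and the characterization follows by drawing one.

The theorem and the framework belong to \citet{CMW}. We have also taken two ingredients from their proof. They use the boxes $B_p(s)$ to show that copula models satisfy IA, and our argument for that direction is theirs. The distributions of our $V^k$ are their dyadic approximations. Our contribution is to realize these approximations as one decreasing sequence, coupled with a draw from an arbitrary table $f(p)$. That single construction gives both the existence of the limit and its agreement with the model.

Matching nested partitions with nested subintervals of $[0,1)$ is a classical device, familiar from the proof of the representation theorem of \citet{Skorokhod}. There the lengths come from a measure that is already given, while here they come from the model. The measure that shows $K_p$ to be nonempty in our second remark is the checkerboard copula; see \citet{LWZZ}. That remark is close in spirit to the compactness proofs of Sklar's theorem by \citet{DFS} and \citet{BDS}.

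Two recent papers study related invariance conditions. \citet{BF} show that only the product measure commutes with all measurable maps of the marginals, whereas IA involves only order-preserving merges. \citet{CZ} combine strategy-proofness and unanimity with an invariance axiom on cumulative marginal probabilities to characterize voting rules built from a variant of copulas.

\end{document}
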